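\documentclass[12pt]{amsart}
\usepackage[margin=1in,centering]{geometry}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}{Problem}
\theoremstyle{remark}
\newtheorem{conj}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\title{On Makar-Limanov's Conjecture for Group Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Makar-Limanov conjectured that a division ring which is finitely generated and infinite dimensional over its
centre contains a noncommutative free algebra. We show that a division algebra containing the group algebra
$kG$ of a finitely generated group contains a free algebra whenever $G$ is not periodic modulo its FC-centre.
Here $k$ is any field of characteristic zero and transcendence degree at least two. Over such fields this
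proves the conjecture for group algebras with one exception, which we leave open: groups whose quotient by the
FC-centre is infinite and periodic. For right orderable groups the result holds over every field of
characteristic zero. It applies, for instance, to Grigorchuk's torsion free group of intermediate growth.
\end{abstract}
\maketitle

\section{Introduction}

Inverting the nonzero elements of a small algebra can produce a very large one. L.~Makar-Limanov discovered
that the division ring of fractions of the Weyl algebra contains a free algebra on two generators
\cite{ML83}. He then proved the same for the group algebra of a torsion free nonabelian nilpotent group
\cite{ML84}, and conjectured that free subalgebras occur in every division ring which is finitely generated
and infinite dimensional over its centre \cite{MLconj}. The survey \cite{GS12} describes the history of this
problem.

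For group algebras the conjecture is known in several cases. After work of M.~Lorenz \cite{Lo} and of J.~Bell
and D.~Rogalski \cite{BR12} on skew polynomial rings, Bell and J.~Gon\c{c}alves proved it in characteristic
zero for groups having a solvable subgroup which is not locally virtually abelian \cite{BG}. J.~S\'anchez
treated bi-orderable groups \cite{Sa}. For nonamenable groups it follows from a theorem of L.~Bartholdi and
D.~Kielak \cite{BK}. What these results do not reach are amenable groups with few solvable subgroups, such as
groups of intermediate growth.

The closest general result is also due to Bell and Rogalski \cite{BR14}. They show that the division ring of
fractions of a countably generated noetherian domain, over an uncountable algebraically closed field of
characteristic zero, either contains a free algebra or is left algebraic over each of its maximal subfields.
The only groups known to have a noetherian group algebra, however, are the virtually polycyclic ones.

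In this note we make no assumption of solvability and use no chain condition. Let $G$ be a finitely generated
group containing an element all of whose nonzero powers have infinitely many conjugates, and let $k$ be a
field of characteristic zero. We prove that every division $k$-algebra containing $kG$ contains a free algebra
if $k$ has transcendence degree at least two (Theorem~\ref{main}), or if $G$ is right orderable
(Theorem~\ref{orderable}). A finitely generated group with no such element is periodic modulo its FC-centre.
If this periodic quotient is finite there is nothing to prove. If it is infinite our method does not apply. In
positive characteristic we obtain a weaker statement (Theorem~\ref{charp}).

Sections \ref{prelim} and \ref{conjecture} are introductory. Section~\ref{difference} gives a criterion for
freeness. It rests on Makar-Limanov's method of difference equations, and on the idea from \cite{BR14} of
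combining a central variable with an inner automorphism or derivation. The additional ingredient is a count of
poles, which reduces the criterion to a statement about supports in the group algebra. That statement is proved
in Section~\ref{plane}, where we settle the case of groups mapping onto $\Z^2$. The last two sections deduce the
results for right orderable groups and for arbitrary groups.

\section{Preliminary facts}\label{prelim}

Free algebras and free semigroups always have two generators. By an \emph{Ore domain} we mean a domain
satisfying the left and the right Ore conditions. For a group algebra these conditions are equivalent, because
of the anti-automorphism $g\mapsto g^{-1}$. An Ore domain has a division ring of fractions, and every embedding
of the domain in a division ring extends to the fractions. If $kG$ is a domain then $G$ is torsion free.

\begin{lem}[Jategaonkar \cite{Ja}]\label{ore}
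A domain which is an algebra over a field is an Ore domain or contains a free algebra over that field.
\end{lem}

\begin{lem}[Makar-Limanov and Malcolmson \cite{MM}]\label{prime}
If two elements of a division ring generate a free algebra over the prime field, then they generate a free
algebra over every central subfield.
\end{lem}

So we may say that a division ring \emph{contains a free algebra} without naming the field, and we may do all
the work over the prime field. Note also that a free subsemigroup of $G$ generates a free subalgebra of $kG$.
When there is no free subsemigroup, the following theorem is available.

\begin{thm}\label{kernel}
Let $G$ be a finitely generated group without free subsemigroups. Then every normal subgroup of $G$ with
abelian quotient is finitely generated.
\end{thm}

This is due to P.~Longobardi, M.~Maj and A.~Rhemtulla \cite{LMR}. It extends a theorem of S.~Rosset \cite{Ros}
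on groups of subexponential growth, and R.~Grigorchuk \cite{Gr14} extended it further to elementary amenable
quotients.

The \emph{FC-centre} $\Delta(G)$ is the normal subgroup formed by the elements with finitely many conjugates.
If $G$ is torsion free then $\Delta(G)$ is abelian \cite{Ne}. For $h\in G$ put
\[E(h)=\{g\in G:\ gh^m=h^mg \text{ for some } m\geq 1\}.\]
This is a subgroup containing $h$, and $E(h^m)=E(h)$ for $m\neq 0$.

\begin{lem}\label{fc}
Let $G$ be finitely generated. Then $E(h)$ has infinite index in $G$ if and only if $h$ has infinite order
modulo $\Delta(G)$.
\end{lem}

\begin{proof}
If $h^m\in\Delta(G)$ with $m\geq1$, then $E(h)$ contains the centralizer of $h^m$, which has finite index.
Conversely, if $E(h)$ has finite index then it is finitely generated. A single positive power of $h$ commutes
with all its generators, and this power lies in $\Delta(G)$.
\end{proof}

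In particular, for finitely generated groups the property that $G/\Delta(G)$ is not periodic passes to
subgroups of finite index.

\section{The Conjecture and its form for groups}\label{conjecture}

\begin{conj}[Makar-Limanov \cite{MLconj}]\label{c:ml}
Let $D$ be a division ring which is finitely generated, as a division algebra, over its centre. If $D$ is
infinite dimensional over the centre, then it contains a free algebra.
\end{conj}

A group algebra which is a domain and satisfies a polynomial identity is the algebra of a virtually abelian
group \cite[Chapter 5]{Pa}. Conversely, if $G$ is finitely generated and virtually abelian and $kG$ is a
domain, then its division ring of fractions is finite dimensional over its centre. Thus for group algebras
Conjecture~\ref{c:ml} reads as follows.

\begin{conj}\label{c:group}
Let $G$ be a finitely generated group which is not virtually abelian. Then every division $k$-algebra
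containing $kG$ contains a free algebra.
\end{conj}

Bartholdi and Kielak \cite{BK} proved that if $kG$ is an Ore domain then $G$ is amenable. By Lemma~\ref{ore},
Conjecture~\ref{c:group} is therefore a statement about amenable groups and the Ore fractions of their group
algebras.

\section{Free subalgebras and difference equations}\label{difference}

The first lemma is Makar-Limanov's argument \cite{ML83,ML84}, in a form close to the one in
\cite{BR12,BR14}. We include the proof since our coefficients do not commute. The variables $\lambda$ and $\mu$
below are central.

\begin{lem}\label{sums}
Let $F$ be a division ring, let $a\in F$ be nonzero, and put $\sigma(u)=aua^{-1}$. Let $b_1,b_2\in F$. Suppose
that an equality
\begin{equation}\label{cob}
\alpha b_1+\beta b_2=\sigma(u)-u,\qquad u,\alpha,\beta\in F,\quad \sigma(\alpha)=\alpha,\quad
\sigma(\beta)=\beta,
\end{equation}
is possible only when $\alpha=\beta=0$. Then $(1-\lambda a)^{-1}b_1$ and $(1-\lambda a)^{-1}b_2$ generate a free
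subalgebra of $F((\lambda))$ over the prime field.
\end{lem}

\begin{proof}
Put $z=\lambda a$ and $x=(1-z)^{-1}$. Then $zu=\sigma(u)z$ for $u\in F$. For words $w$ in the alphabet
$\{1,2\}$ define elements $m_w$ by
\[m_\emptyset=x,\qquad m_{iw}=xb_im_w .\]
Thus $m_w$ is the monomial $w$ in $xb_1,xb_2$, multiplied on the right by $x$. It suffices to show that the
$m_w$ are left linearly independent over $F$ in the left $F[\lambda^{\pm1}]$-module
$F((\lambda))/F[\lambda^{\pm1}]$. In this module
\[m_\emptyset\neq0,\qquad zm_\emptyset=m_\emptyset,\qquad zm_{iw}=m_{iw}-b_im_w .\]

Order the words by length, and words of equal length lexicographically. Suppose that there is a nontrivial
relation $\sum d_wm_w=0$. Choose one whose largest word $w_0$ is as small as possible, and normalize it so that
$d_{w_0}=1$. The word $w_0$ is nonempty. Multiplying on the left by $z-1$ we get
\[\sum_w\bigl(\sigma(d_w)-d_w-\sigma(d_{1w})b_1-\sigma(d_{2w})b_2\bigr)m_w=0 .\]
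Only words smaller than $w_0$ occur here, so all the coefficients vanish. For words $w$ of the same length as
$w_0$ this says that $\sigma(d_w)=d_w$. Now write $w_0=iv$. The vanishing of the coefficient of $m_v$ gives
\[d_{1v}b_1+d_{2v}b_2=\sigma(d_v)-d_v .\]
The elements $d_{1v},d_{2v}$ are fixed by $\sigma$ and one of them is $1$. This contradicts the hypothesis.
\end{proof}

To rule out \eqref{cob} we count poles. Let $K$ be a division ring, let $\Lambda=K[\mu^{\pm1}]$, and let
$K(\mu)\subset K((\mu))$ be the division ring of fractions of $\Lambda$. For $u\in K(\mu)$ put
\[\ell(u)=\dim_K\,(\Lambda u+\Lambda)/\Lambda ,\]
the dimension being taken on the left. It is finite, because $pu\in\Lambda$ for some nonzero $p\in\Lambda$. When
$K$ is an algebraically closed field, $\ell(u)$ is the number of poles of $u$ other than $0$ and $\infty$,
counted with multiplicity. The function $\ell$ is invariant under conjugation by nonzero elements of $K$, and
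\begin{equation}\label{subadd}
\ell(u\pm v)\leq\ell(u)+\ell(v),\qquad \ell(uv)\leq\ell(u)+\ell(v).
\end{equation}
The first inequality is clear. For the second, observe that right multiplication by $v$ maps
$(\Lambda u+\Lambda)/\Lambda$ onto $(\Lambda uv+\Lambda v+\Lambda)/(\Lambda v+\Lambda)$.

Call a sequence $c_0,c_1,\dots$ of nonzero elements of $K$ \emph{separated} if, for every $n\geq1$ and all
$y_0,\dots,y_{n-1}\in K$ not all zero, each of the equations
\[\sum_{i<n}y_ic_i^{\,e}=0,\qquad \sum_{i<n}c_i^{\,e}y_i=0\]
has only finitely many solutions in integers $e\geq0$. The next lemma is the classical factorization of a
Hankel matrix into two Vandermonde matrices. For Vandermonde matrices over division rings see \cite{La}.

\begin{lem}\label{poles}
Let $(c_i)$ be a separated sequence, let $d,n\geq1$, and let
\[B=\sum_{i<n}(1-\mu^dc_i^{\,d})^{-1}.\]
Then $\ell(B)\geq dn$.
\end{lem}

\begin{proof}
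Consider the rows $\rho_l=(c_0^{\,dl},\dots,c_{n-1}^{\,dl})$, $l\geq0$, in the left vector space $K^n$. We
claim that $\rho_0,\dots,\rho_{n-1}$ are independent. Each $\rho_{l+1}$ is the image of $\rho_l$ under one and
the same linear map, right multiplication by a diagonal matrix. So if the first $n$ rows were dependent, all
the $\rho_l$ would lie in a proper subspace. There would then be $y_i$, not all zero, with
$\sum_ic_i^{\,dl}y_i=0$ for every $l$. This is excluded, and the claim follows.

Let $m=\ell(B)$. There are $p_0,\dots,p_m\in K$, not all zero, such that $\sum_jp_j\mu^{-j}B\in\Lambda$. Choose
$r\in\{0,\dots,d-1\}$ with $p_j\neq0$ for some $j\equiv r\pmod d$. For $e\geq0$, the coefficient of $\mu^e$ in
$B$ is $\sum_ic_i^{\,e}$ if $d$ divides $e$, and is zero otherwise. Hence for all large $e\equiv-r\pmod d$
\[\sum_{i<n}\Bigl(\sum_{j\equiv r}p_jc_i^{\,j}\Bigr)c_i^{\,e}=0 .\]
As the sequence is separated, every inner sum is zero. Cancelling $c_i^{\,r}$ on the right, we obtain a
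nontrivial relation $\sum_lp_{r+dl}\,\rho_l=0$, where $0\leq l\leq (m-r)/d$. By the claim, $m\geq dn$.
\end{proof}

\begin{prop}\label{criterion}
Let $a,c$ be nonzero elements of a division ring $K$, and suppose that the sequence $c_i=a^ica^{-i}$ is
separated. Then
\[(1-\lambda a)^{-1}(1-\mu c)^{-1}\quad\text{and}\quad(1-\lambda a)^{-1}(1-\mu^2c^2)^{-1}\]
generate a free subalgebra of $K(\mu)((\lambda))$ over the prime field.
\end{prop}

\begin{proof}
We apply Lemma~\ref{sums} with $F=K(\mu)$ and $b_d=(1-\mu^dc^d)^{-1}$, $d=1,2$. Assume \eqref{cob}, and put
$B_d=\sum_{i<n}\sigma^i(b_d)$. Adding up the images of \eqref{cob} under $\sigma^0,\dots,\sigma^{n-1}$ gives
\[\alpha B_1+\beta B_2=\sigma^n(u)-u .\]
By \eqref{subadd}, the value of $\ell$ on the right hand side is at most $2\ell(u)$. Since $\ell(b_1)\leq1$,
inequality \eqref{subadd} and Lemma~\ref{poles} show that $\ell(B_1)=n$ and $\ell(B_2)\geq2n$.

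If $\beta\neq0$, then
\[2n\leq\ell(B_2)\leq\ell(\beta^{-1})+2\ell(u)+\ell(\alpha)+n ,\]
which is false for large $n$. If $\beta=0$ and $\alpha\neq0$, then
$n=\ell(B_1)\leq\ell(\alpha^{-1})+2\ell(u)$, which is also false for large $n$. So $\alpha=\beta=0$.
\end{proof}

\section{The Conjecture for groups mapping onto $\Z^2$}\label{plane}

Separated sequences in group algebras come from the following observation. When a large power of $h$ is placed
between two fixed elements of the algebra, terms belonging to different cosets of $E(h)$ cannot cancel.

\begin{lem}\label{support}
Let $P$ be a prime field, let $PG$ be an Ore domain, and let $K$ be its division ring of fractions. Let
$h\in G$, and let $T\subset G$ be a finite set such that $E(h)\cap\langle T\rangle$ has infinite index in
$\langle T\rangle$. Assume that $P=\Q$ or that $|T|=1$, and put $a=\sum_{t\in T}t$. Then the sequence
$a^iha^{-i}$, $i\geq0$, is separated in $K$.
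\end{lem}

\begin{proof}
Write $E=E(h)$. By the assumption on $P$ and $T$, the support of $a^j$ is exactly $T^j$. We first check that for
every $m\geq0$ the set $T^m$ meets a right coset of $E$ which is disjoint from all $T^j$ with $0\leq j<m$. This
is trivial for $m=0$. If it failed for some $m\geq1$, the finite set of right cosets contained in
$\bigcup_{j<m}ET^j$ would be mapped into itself by every element of $T$. It would then be invariant under
$\langle T\rangle$, and $E\cap\langle T\rangle$ would have finite index in $\langle T\rangle$. The same
argument applies to left cosets.

Suppose that $\sum_{i<n}y_ia^ih^ea^{-i}=0$ for infinitely many $e$, where the $y_i\in K$ are not all zero.
Multiply on the right by $a^{n-1}$, and on the left by a common denominator of the elements $y_ia^i$. We obtain
\begin{equation}\label{relation}
\sum_{j=0}^m x_jh^ea^j=0,\qquad x_j\in PG,\quad x_m\neq0,
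\end{equation}
for the same values of $e$, with $m$ and the $x_j$ independent of $e$.

Choose a coset $Eg$ which meets $T^m$ and no $T^j$ with $j<m$. Let $w\neq0$ be the part of $a^m$ supported on
$Eg$, let $X$ be the union of the supports of the $x_j$, and put
\[V=T^m\cap Eg,\qquad V'=\Bigl(\bigcup_{j\leq m}T^j\Bigr)\setminus Eg .\]
The left hand side of \eqref{relation} is the sum of $x_mh^ew$, which is supported on $Xh^eV$, and an element
supported on $Xh^eV'$.

These two sets are disjoint for all but finitely many $e$. Indeed, fix $\xi,\xi'\in X$, $v\in V$ and
$v'\in V'$. The equality $\xi h^ev=\xi'h^ev'$ means that
\[h^{e}(v'v^{-1})h^{-e}=\xi'^{-1}\xi .\]
If this held for two different exponents $e,e'$, then $v'v^{-1}$ would commute with $h^{e-e'}$, and so
$v'\in Ev=Eg$, which is false. Thus each of the finitely many quadruples $(\xi,\xi',v,v')$ excludes at most one
exponent.

It follows that $x_mh^ew=0$ for some $e$. This is impossible in a domain.

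If $\sum_{i<n}a^ih^ea^{-i}y_i=0$ for infinitely many $e$, we clear denominators on the right and obtain
$\sum_ja^jh^ex_j=0$ with $x_j\in PG$. The mirror image of the above argument, with left cosets of $E$, shows
that all the $x_j$ vanish. Hence so do the $y_i$.
\end{proof}

A homomorphism to $\Z^2$ allows us to dispose of the two central variables.

\begin{thm}\label{explicit}
In the situation of Lemma~\ref{support}, suppose that there is a homomorphism
$\chi=(\chi_1,\chi_2):G\to\Z^2$ with $\chi(t)=(1,0)$ for all $t\in T$ and $\chi(h)=(0,1)$. Then
\[(1-a)^{-1}(1-h)^{-1}\quad\text{and}\quad(1-a)^{-1}(1-h^2)^{-1}\]
generate a free subalgebra of $K$.
\end{thm}

\begin{proof}
The rule $g\mapsto\lambda^{\chi_1(g)}\mu^{\chi_2(g)}g$ defines an injective ring homomorphism from $PG$ to the
division ring $K(\mu)((\lambda))$, and so it extends to $K$. It sends $a$ to $\lambda a$ and $h$ to $\mu h$. The
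images of our two elements generate a free algebra by Lemma~\ref{support} and Proposition~\ref{criterion}.
\end{proof}

It remains to find a finite set $T$ inside a single fibre of $\chi$. This is where finite generation of the
kernel is needed.

\begin{thm}\label{rank2}
Let $G$ be a finitely generated group such that $G/\Delta(G)$ is not periodic. Suppose that a subgroup of finite
index in $G$ maps onto $\Z^2$. Then every division ring $D$ containing $\Q G$ contains a free algebra.
\end{thm}

\begin{proof}
By the remark after Lemma~\ref{fc}, we may assume that there is an epimorphism $\chi:G\to\Z^2$. We may also
assume that $G$ has no free subsemigroup. By Theorem~\ref{kernel}, the kernel $N$ of $\chi$ has a finite
generating set $S$.

There is an element $h$ of infinite order modulo $\Delta(G)$ with $\chi(h)\neq0$. To see this, take $h_0$ of
infinite order modulo $\Delta(G)$ and $z$ with $\chi(z)\neq0$. If neither of them is suitable, then
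$\chi(h_0)=0$ and $z^m\in\Delta(G)$ for some $m\geq1$, and we take $h=z^mh_0$. By Lemma~\ref{fc}, $E(h)$ has
infinite index in $G$.

Choose $g\in G$ such that $\chi(g)$ and $\chi(h)$ are linearly independent, and put $T=\{g\}\cup gS$. Then
$M=\langle T\rangle=\langle g\rangle N$ is normal in $G$, and $G_1=M\langle h\rangle$ has finite index in $G$.
If $M$ were a finite union of cosets $m_i(E(h)\cap M)$, then $G_1$ would be covered by the cosets $m_iE(h)$,
because $h\in E(h)$. This is impossible, so $E(h)\cap M$ has infinite index in $M$.

If $\Q G_1$ is not an Ore domain, we are done by Lemma~\ref{ore}. Otherwise $D$ contains its division ring of
fractions. Identify $\chi(G_1)$ with $\Z^2$ by means of the basis $\chi(g),\chi(h)$, and apply
Theorem~\ref{explicit} to $G_1$, $T$ and $h$.
\end{proof}

\section{The Conjecture for right orderable groups}

A group is \emph{right orderable} if it has a total order preserved by right multiplication. The group algebra
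of such a group is a domain. To obtain a map onto $\Z^2$ we alternate the theorem of D.~Morris with
Theorem~\ref{kernel}, as Grigorchuk did in his study of the growth of right orderable groups \cite{Gr14}. Two
steps are enough for our purpose.

\begin{thm}\label{orderable}
Let $G$ be a finitely generated right orderable group such that $G/\Delta(G)$ is not periodic. Then every
division ring containing $\Q G$ contains a free algebra. In particular, Conjecture~\ref{c:group} holds for $G$
over every field of characteristic zero.
\end{thm}

\begin{proof}
We may assume that $G$ has no free subsemigroup and that $\Q G$ is an Ore domain. Then $G$ is amenable
\cite{BK}. Morris \cite{Mo} proved that every nontrivial finitely generated subgroup of an amenable right
orderable group maps onto $\Z$. So there is a normal subgroup $N$ with $G/N\simeq\Z$. It is nontrivial, since $G$
is not abelian, and it is finitely generated by Theorem~\ref{kernel}. Hence $N$ maps onto $\Z$ as well.

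Let $N/N_1$ be the largest torsion free abelian quotient of $N$. Then $N_1$ is normal in $G$, and $G/N_1$ is a
polycyclic group of Hirsch length at least two, with no free subsemigroup. By a theorem of J.~Rosenblatt
\cite{Ro}, a finitely generated solvable group without free subsemigroups is virtually nilpotent. A finitely
generated nilpotent group of Hirsch length at least two maps onto $\Z^2$. Therefore Theorem~\ref{rank2} applies
to $G$.
\end{proof}

Let us apply this to the torsion free group $\hat{\mathcal G}$ of intermediate growth constructed by Grigorchuk
\cite{Gr85}. We use its description in \cite{GM,Na}. The group acts faithfully on sequences of integers
$(x_1,x')$, where $x'=(x_2,x_3,\dots)$, and has four generators $a,b,c,d$. The first one is
$a(x_1,x')=(x_1+1,x')$. The other three fix $x_1$ and act on $x'$ according to the table
\[
\begin{array}{c|ccc}
 & b & c & d\\ \hline
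x_1\text{ even} & a & a & 1\\
x_1\text{ odd} & c & d & b
\end{array}
\]
This action preserves the lexicographic order, so $\hat{\mathcal G}$ is right orderable. The domain
$\Q\hat{\mathcal G}$ has subexponential growth. Hence it contains no free algebra, and it is an Ore domain by
Lemma~\ref{ore}.

Every element of $\hat{\mathcal G}$ adds to $x_j$ an integer which depends only on the parities of
$x_1,\dots,x_{j-1}$. So the group acts on sequences of parities, and the kernel of this action is abelian. The
image is the infinite $2$-group of \cite{Gr80}, which acts transitively on the binary words of each length.
Consequently all finitely generated solvable subgroups of $\hat{\mathcal G}$ are virtually abelian. Also, any
two elements have commuting powers, so $\hat{\mathcal G}$ is not bi-orderable. It is thus covered neither by
\cite{BG} nor by \cite{Sa}.

\begin{cor}
The division ring of fractions of $\Q\hat{\mathcal G}$ contains a free algebra.
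\end{cor}

\begin{proof}
By Theorem~\ref{orderable} it suffices to show that $b^m$ has infinitely many conjugates for every $m\geq1$.
Call a sequence of parities $\omega$ \emph{singular} for $g\in\hat{\mathcal G}$ if for every $n$ there is a
sequence $x$, whose first $n$ entries have parities $\omega_1,\dots,\omega_n$, such that $g$ moves $x$ but does
not change its first $n$ entries. Conjugation by an element $f$ replaces the set of singular sequences by its
image under $f$.

The element $b^m$ fixes the sequences with all entries odd. If the first even entry of $x$ is $x_j$, then $b^m$
adds $m$ to $x_{j+1}$ when $j$ is not divisible by $3$, and fixes $x$ otherwise. Hence $b^m$ has exactly one
singular sequence, the one consisting of odd parities. The orbit of this sequence is infinite, so the conjugacy
class of $b^m$ is infinite.
\end{proof}

\section{The Conjecture and periodic groups}

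A general group need not have any homomorphism onto $\Z$, even on a subgroup of finite index. Transcendental
elements of the ground field can take the place of such homomorphisms. We begin with a statement which is valid
in every characteristic.

\begin{thm}\label{charp}
Let $k$ be a field of transcendence degree at least two over its prime field $P$. Let $G$ be a group containing
elements $g,h$ such that $g^m$ and $h^n$ do not commute for any $m,n\geq1$. Then every division $k$-algebra
containing $kG$ contains a free algebra.
\end{thm}

\begin{proof}
Let $s,t\in k$ be algebraically independent over $P$. Then $kG$ contains the group algebra over $P$ of
$G\times\langle s,t\rangle\simeq G\times\Z^2$. By Lemma~\ref{ore} we may assume that this algebra is an Ore
domain. No nonzero power of $sg$ lies in $E(th)$. So Theorem~\ref{explicit} applies to the set $T=\{sg\}$, the
element $th$, and the projection onto $\Z^2$.
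\end{proof}

The hypothesis on $G$ holds, for example, for every nonabelian group with unique roots. In characteristic zero
we can use larger sets $T$, and this gives the main result of the note.

\begin{thm}\label{main}
Let $k$ be a field of characteristic zero and of transcendence degree at least two. Let $G$ be a finitely
generated group such that $G/\Delta(G)$ is not periodic. Then every division $k$-algebra containing $kG$
contains a free algebra.

Consequently, over such a field, Conjecture~\ref{c:group} holds for every $G$ for which $G/\Delta(G)$ is not an
infinite periodic group.
\end{thm}

\begin{proof}
As in the previous proof, $kG$ contains $\Q[G\times\Z^2]$. The group $G\times\Z^2$ is finitely generated and maps
onto $\Z^2$. Its FC-centre is $\Delta(G)\times\Z^2$, and the quotient by it is $G/\Delta(G)$. So the first
statement follows from Theorem~\ref{rank2}.

For the second statement it remains to consider the case of finite $G/\Delta(G)$. Since $kG$ lies in a division
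ring, $G$ is torsion free and $\Delta(G)$ is abelian. So in this case $G$ is virtually abelian, and the
conjecture makes no claim.
\end{proof}

Recall that an infinite group is \emph{just-infinite} if all its proper quotients are finite. In such a group
the FC-centre is trivial or has finite index.

\begin{cor}
Over $\mathbb R$, over $\mathbb C$, and over every other field of characteristic zero and transcendence degree
at least two, Conjecture~\ref{c:group} holds for each of the following classes of finitely generated groups:
\begin{enumerate}
\item groups with trivial FC-centre;
\item just-infinite groups, and in particular infinite simple groups;
\item groups which are not extensions of an abelian group by an infinite periodic group.
\end{enumerate}
\end{cor}

\begin{proof}
We may assume that $G$ is torsion free, so that $\Delta(G)$ is abelian. Then in none of the three cases can
$G/\Delta(G)$ be infinite and periodic.
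\end{proof}

If $k$ is uncountable, the division algebras in Theorems \ref{charp} and \ref{main} contain even the group
algebra over $k$ of a free group of rank two. Indeed, Gon\c{c}alves and M.~Shirvani \cite{GS96} showed that over
an uncountable field this follows from the presence of a free algebra.

Our proof breaks down exactly when all the subgroups $E(h)$ have finite index, since Lemma~\ref{support} is then
empty. Apart from the restrictions on the field, this is the only case of Conjecture~\ref{c:group} which is left.

\begin{prob}
Let $G$ be a finitely generated group such that $\mathbb CG$ is an Ore domain and $G/\Delta(G)$ is infinite and
periodic. Does the division ring of fractions of $\mathbb CG$ contain a free algebra?
\end{prob}

\begin{prob}
Is Theorem~\ref{main} true for $k=\Q$?
\end{prob}

\end{document}
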